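\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L_{\lambda}}

\title{QUADRATIC VARIATION AND PRODUCT INTEGRATION:\\
A SHORT PROOF OF THE EVOLUTION REPRESENTATION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}

This note gives a short, self-contained proof of the main theorem of
Norvai\v sa \cite{N}, which writes a positive real evolution with
quadratic variation as the product integral of its generator.
We begin with the notions that enter the theorem.

Fix $a<b$. A function $f\colon[a,b]\to\RR$ is \emph{regulated} if all its
one-sided limits exist and are finite. Its jumps are
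$\Delta^-f(t):=f(t)-f(t-)$ and $\Delta^+f(s):=f(s+)-f(s)$.
We write $f\gg0$ when $\inf f>0$.
Fix also a sequence $\lambda$ of finite partitions
$\lambda_1\subset\lambda_2\subset\cdots$ of $[a,b]$ whose union
$\cup\lambda$ is dense, so that their mesh tends to zero.
For $a\le s<t\le b$, the points of $\lambda_m$ cut $[s,t]$ into closed
intervals $[u,v]$, which we call the \emph{$m$-cells} of $[s,t]$.

An \emph{interval function} is a real function $R(u,v)$ of $a\le u<v\le b$.
An example is the increment $\delta g(u,v):=g(v)-g(u)$ of a function $g$.
With $[u,v]$ running over the $m$-cells of $[s,t]$, put
\[
S_m(R;s,t):=\sum R(u,v),\qquad
P_m(g;s,t):=\prod\big[1+\delta g(u,v)\big].
\]
Put also $R(t-,t):=\lim_{u\uparrow t}R(u,t)$ and
$R(s,s+):=\lim_{v\downarrow s}R(s,v)$. These two limits exist for every
interval function considered below.

\begin{defn}\label{lsum}
A regulated function $H$ with $H(a)=0$ is the \emph{$\lambda$-sum} of $R$
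if, for all $a\le s<t\le b$,
\begin{gather*}
H(t)-H(s)=\lim_{m\to\infty}S_m(R;s,t),\\
\Delta^-H(t)=R(t-,t),\qquad \Delta^+H(s)=R(s,s+).
\end{gather*}
\end{defn}

A regulated function $f$ has the \emph{quadratic $\lambda$-variation},
written $f\in Q_\lambda[a,b]$, if $(\delta f)^2$ has a $\lambda$-sum.
For regulated $f\gg0$, the indefinite \emph{Left Cauchy $\lambda$-integral}
$\LL f(t)=(LC)\int_a^tf^{-1}\,d_\lambda f$ is the $\lambda$-sum of
$\delta f(u,v)/f(u)$, when this exists.
The \emph{product $\lambda$-integral} with respect to a regulated function
$g$ is said to be defined on $[a,b]$ if some regulated $H$ with $H(a)=1$
and $|H|\gg0$ satisfies, for all $a\le s<t\le b$,
\begin{equation}\label{prodint}
\begin{gathered}
H(t)/H(s)=\lim_{m\to\infty}P_m(g;s,t),\\
H(t)/H(t-)=1+\Delta^-g(t),\qquad H(s+)/H(s)=1+\Delta^+g(s).
\end{gathered}
\end{equation}
Its values are then $\prod_s^t(1+d_\lambda g):=H(t)/H(s)$.

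\paragraph*{Evolutions and their generators.}
An \emph{evolution} in $\RR$ is a family of numbers $U(t,s)$,
$a\le s\le t\le b$, with $U(t,t)=1$ and $U(r,t)U(t,s)=U(r,s)$.
It is \emph{regulated} if $U_a:=U(\cdot,a)$ is regulated and $|U_a|\gg0$.
In that case $U(t,s)=U_a(t)/U_a(s)$.
The \emph{$\lambda$-generator} of $U$ is the $\lambda$-sum of $U(v,u)-1$,
when this exists.

The representation problem asks whether an evolution can be recovered
from its generator by product integration. For limits under refinement of
partitions, the case of bounded variation goes back to Dobrushin \cite{Do}
and Mac Nerney \cite{MN}. Bounded $p$-variation with $p<2$ was treated by
Freedman \cite{Fr} for continuous evolutions, and by Dudley and
Norvai\v sa \cite[Part II]{DN} for evolutions with jumps.
Brownian paths are too rough for these results. To include them,
Norvai\v sa took limits along the single sequence $\lambda$, as
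F\"ollmer \cite{Fo} had done for It\^o's formula.

\paragraph*{The representation theorem.}
Let $Q_\lambda^+[a,b]$ consist of those functions in $Q_\lambda[a,b]$ which
are right-continuous at every point outside $\cup\lambda$, and let
\begin{align*}
L_\lambda[a,b]&:=\{f\in Q^+_\lambda[a,b]\colon\ f(a)=1,\ f\gg0\},\\
E_\lambda[a,b]&:=\{g\in Q^+_\lambda[a,b]\colon\ g(a)=0,\
1+\Delta^-g\gg0,\ 1+\Delta^+g\gg0\}.
\end{align*}
The following is Theorem 5 in Chapter 1 of \cite{N}, except that
uniqueness is asserted there only within $E_\lambda[a,b]$.

\begin{thm}\label{main}
For every regulated evolution $U$ in $\RR$ with $U_a\in L_\lambda[a,b]${\rm:}
\begin{enumerate}
\item[$(a)$] $\LL U_a$ exists, belongs to $E_\lambda[a,b]$, and is the
$\lambda$-generator of $U${\rm;}
\item[$(b)$] the product $\lambda$-integral with respect to $\LL U_a$ is
defined on $[a,b]${\rm;}
\item[$(c)$] the representation
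\begin{equation}\label{rep}
U(t,s)=\prod_s^t(1+d_\lambda g),\qquad a\le s\le t\le b,
\end{equation}
holds for $g=\LL U_a$, and any regulated $g$ for which it holds differs
from $\LL U_a$ by a constant.
\end{enumerate}
\end{thm}

\paragraph*{The method and its sources.}
The proof in \cite[Sections 3.1, 3.2, 3.4, 3.5 and 3.7]{N} evaluates the
limits in closed form. It uses the Left Young integral, a chain rule of
It\^o type, the quadratic variation of an indefinite integral, an infinite
product over the jumps, and the quadratic variation of the exponential of
Dol\'eans-Dade \cite{DD}. Three further computations then identify the
generator, prove the representation, and prove uniqueness. We know of no
other proof in this generality. The pathwise exponential is also studied,
through It\^o's formula, by Hirai \cite{Hi} for right-continuous paths.

Here none of these tools is needed, because no limit is evaluated.
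Let $f=U_a$, $\rho(u,v)=U(v,u)-1$ and $\psi(x)=x-\log(1+x)$.
Apart from a common condition on jumps, $g$ is the generator when the sums
of $\psi(\rho)$ converge to the increments of $g-\log f$, and $g$ satisfies
(\ref{rep}) when the sums of $\psi(\delta g)$ do. Since $\psi\ge0$, either
property makes $g-\log f$ \emph{monotone}. Monotonicity and the
Cauchy--Schwarz inequality then show that the two sums have the same limit.
Thus representation and uniqueness are the two directions of one
equivalence, Proposition \ref{duality}. The existence of the generator
comes from a single two-sided estimate, in Lemma \ref{weights}.

Several ingredients have precedents. Taylor's formula combined with weighted
sums of squared increments is F\"ollmer's device, and Lemma \ref{weights} is
a variant of the convergence step in \cite{Fo}; see also
\cite[Section 3.1]{N} and \cite[Section 2.1]{Hi}.
For semimartingales, exponentials and logarithms are handled through
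functions of increments, such as $\log(1+x)$, by \'Emery \cite{Em} and by
\v Cern\'y and Ruf \cite{CR}. For continuous paths, the explicit exponential
and logarithm are mutually inverse because a term of bounded variation
leaves the quadratic variation unchanged; see Han and Schied
\cite[Section 5]{HS}. Proposition \ref{duality} is a counterpart of that
remark for the sums and products themselves, with jumps on both sides.
The idea of comparing an interval function with the increments of its
integral is Kolmogorov's \cite{Ko}.

\section{Weighted $\lambda$-sums}

Besides elementary calculus we use one standard consequence of the
Heine--Borel theorem. A regulated function on $[s,t]$ is bounded, and for
each $\epsilon>0$ there is a partition $s=z_0<\dots<z_k=t$ such that its
oscillation on every open interval $(z_{j-1},z_j)$ is at most $\epsilon$.

In this section and the next, $f$ is a regulated function such that
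\begin{equation}\label{oneside}
f(z)\in\{f(z-),f(z+)\}\qquad\mbox{for each }z\in[a,b]\setminus\cup\lambda.
\end{equation}
Every member of $L_\lambda[a,b]$ has this property.
For Theorem \ref{main}, the next lemma is needed only with
$\Phi(x,y)=(y-x)^2$.

\begin{lem}\label{weights}
Let $f$ take values in a compact interval $K$. Let $w$ and $\Phi$ be
continuous on $K\times K$, with $\Phi\ge0$ and $\Phi(x,x)=0$.
If $F(u,v):=\Phi(f(u),f(v))$ has a $\lambda$-sum, then so does
$R(u,v):=w(f(u),f(v))F(u,v)$.
\end{lem}

\begin{proof}
We have $R(u,v)=\Psi(f(u),f(v))$, where $\Psi:=w\Phi$ is continuous and
vanishes on the diagonal. For $s<z<t$,
\begin{equation}\label{split}
S_m(R;s,t)-S_m(R;s,z)-S_m(R;z,t)\to0\qquad\mbox{as }m\to\infty.
\end{equation}
Indeed, if $z\in\cup\lambda$, the left side is eventually zero. Otherwise
only the cell containing $z$ contributes, and the left side tends to
\[
\Psi(f(z-),f(z+))-\Psi(f(z-),f(z))-\Psi(f(z),f(z+)),
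\]
which is zero by (\ref{oneside}).

Let $V$ be the $\lambda$-sum of $F$; it is nondecreasing. Fix $s<t$, and let
$\underline w$ and $\overline w$ be the infimum and supremum of
$w(f(u),f(v))$ over $s<u<v<t$. The first and last terms of $S_m(R;s,t)$ tend
to $R(s,s+)$ and $R(t-,t)$. Those of $S_m(F;s,t)$ tend to $\Delta^+V(s)$ and
$\Delta^-V(t)$. The remaining cells lie in $(s,t)$, and so the sum of $F$
over them tends to $V(t-)-V(s+)$ and their weights lie in
$[\underline w,\overline w]$. Since $F\ge0$, the sequence $S_m(R;s,t)$ is
bounded, and each of its limit points $\ell$ satisfies
\begin{equation}\label{estimate}
\underline w\,[V(t-)-V(s+)]\le \ell-R(s,s+)-R(t-,t)
\le\overline w\,[V(t-)-V(s+)].
\end{equation}

Let $\epsilon>0$. Since $f$ is regulated and $w$ is uniformly continuous,
$[s,t]$ can be cut into finitely many intervals, for each of which
$\overline w-\underline w\le\epsilon$. Applying (\ref{estimate}) to each of
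them and adding by means of (\ref{split}), we get
\[
\limsup_mS_m(R;s,t)-\liminf_mS_m(R;s,t)\le\epsilon V(b).
\]
So $S_m(R;s,t)$ converges. By (\ref{split}) its limit is $H(t)-H(s)$, where
$H(a):=0$ and $H(t):=\lim_mS_m(R;a,t)$ for $t>a$.

Finally take $\ell=H(t)-H(s)$ in (\ref{estimate}) and let $s\uparrow t$.
Then $V(s+)\to V(t-)$, and $R(s,s+)\to0$ because $f(s)$ and $f(s+)$ both
tend to $f(t-)$. Hence $H(t)-H(s)\to R(t-,t)$. In the same way
$H(t)-H(s)\to R(s,s+)$ as $t\downarrow s$. Thus $H$ is regulated and has
the required jumps.
\end{proof}

\section{The $\lambda$-generator and the product $\lambda$-integral}

Suppose in addition that $f\gg0$, and put
\[
\rho(u,v):=\frac{f(v)}{f(u)}-1,\qquad
\psi(x):=x-\log(1+x)\ge0\quad(x>-1).
\]
We compare $\rho$ with the increments of a regulated function $g$ such that
\begin{equation}\label{jumps}
\Delta^-g(t)=\rho(t-,t),\qquad\Delta^+g(s)=\rho(s,s+),
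\qquad a\le s<t\le b.
\end{equation}

\begin{lem}\label{small}
Let $g$ be regulated and satisfy {\rm(\ref{jumps})}, and let
$D:=\delta g-\rho$. For each $s<t$, the maximum of $|D|$ over the $m$-cells
of $[s,t]$ tends to zero as $m\to\infty$.
\end{lem}

\begin{proof}
Let $\epsilon>0$. Since $f$ and $g$ are regulated and $f\gg0$, there is a
partition $s=z_0<\dots<z_k=t$ such that $|D(u,v)|\le\epsilon$ whenever
$[u,v]\subset[s,t]$ contains no $z_j$. It remains to consider, for each
$z=z_j$, the one or two cells containing $z$.
If $z\in\cup\lambda$ or $z\in\{s,t\}$, then $z$ is eventually an endpoint of
these cells, and $D$ tends to $D(z-,z)$ or $D(z,z+)$ on them. Both values
are zero by (\ref{jumps}). Otherwise $f$ is continuous at $z$ from one side
by (\ref{oneside}), and $g$ is continuous from the same side by
(\ref{jumps}). So the limit of $D$ on the cell containing $z$ is again
$D(z-,z)$ or $D(z,z+)$.
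\end{proof}

\begin{prop}\label{duality}
Let $g$ be regulated and satisfy {\rm(\ref{jumps})}, and let
$S_m((\delta f)^2;s,t)$ be bounded in $m$ for each $s<t$.
Then $(i)$ and $(ii)$ are equivalent, where
\begin{enumerate}
\item[$(i)$] $S_m(\rho;s,t)\to g(t)-g(s)$ for all $a\le s<t\le b${\rm;}
\item[$(ii)$] $P_m(g;s,t)\to f(t)/f(s)$ for all $a\le s<t\le b$.
\end{enumerate}
If they hold, then also $S_m((\delta g)^2-\rho^2;s,t)\to0$ for all $s<t$.
\end{prop}

\begin{proof}
Take $s<t$ and write $S_m(R)$ for $S_m(R;s,t)$. The function $\rho$ is
bounded, and $1+\rho\ge\inf f/\sup f>0$. By Lemma \ref{small}, for large $m$
the values of $\rho$ and $\delta g$ on the $m$-cells lie in a fixed compact
interval $I$ with $0\in I\subset(-1,\infty)$. Let $A:=g-\log f$. The sums of
$\log(1+\rho)$ and of $\delta g$ telescope, and therefore
\begin{align}
S_m(\rho)-[g(t)-g(s)]&=S_m(\psi(\rho))-[A(t)-A(s)],\label{id1}\\
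\log[f(t)/f(s)]-\log P_m(g;s,t)&=S_m(\psi(\delta g))-[A(t)-A(s)].\label{id2}
\end{align}
Since $\psi\ge0$ and $s<t$ are arbitrary, each of $(i)$ and $(ii)$ forces
$A$ to be nondecreasing. So we may assume that it is.

Let $\phi$ be either $\psi$ or $x\mapsto x^2$. There is a constant $C$ such
that $\psi(x)\le Cx^2$ and $|\phi'(x)|\le C|x|$ on $I$.
The sums $S_m(\rho^2)$ are bounded, because $|\rho|\le|\delta f|/\inf f$.
Since $D=\delta A-\psi(\rho)$ and $\delta A\ge0$, the sums
\[
S_m(|D|)\le A(t)-A(s)+CS_m(\rho^2)
\]
are bounded too. Hence $S_m(D^2)\to0$ by Lemma \ref{small}. The mean value
theorem gives $|\phi(\delta g)-\phi(\rho)|\le C(|\rho|+|D|)|D|$ on each
cell. By the Cauchy--Schwarz inequality,
\[
\big|S_m(\phi(\delta g))-S_m(\phi(\rho))\big|
\le C\sqrt{S_m(\rho^2)S_m(D^2)}+CS_m(D^2)\to0.
\]
For $\phi=\psi$, this shows that (\ref{id1}) tends to zero if and only if
(\ref{id2}) does, which is the equivalence. For $\phi(x)=x^2$ it is the
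last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f:=U_a$. Then $U(v,u)-1=\rho(u,v)=\delta f(u,v)/f(u)$. So the
$\lambda$-generator of $U$ and $\LL f$ are by definition the same function,
the $\lambda$-sum of $\rho$. For a regulated function $g$, the definitions
now say the following.
\begin{itemize}
\item $g-g(a)$ is the $\lambda$-sum of $\rho$ if and only if (\ref{jumps})
and $(i)$ hold.
\item The product $\lambda$-integral with respect to $g$ is defined and
satisfies (\ref{rep}) if and only if (\ref{prodint}) holds with $H=f$, that
is, if and only if (\ref{jumps}) and $(ii)$ hold.
\end{itemize}
Since $f\in Q_\lambda[a,b]$, Proposition \ref{duality} shows that these two
properties of $g$ are equivalent. It therefore suffices to prove that $\rho$
has a $\lambda$-sum and that this lies in $E_\lambda[a,b]$.

Taylor's formula for the logarithm gives, for $x,y>0$,
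\begin{equation}\label{taylor}
\psi(y/x-1)=w(x,y)(y-x)^2,\qquad
w(x,y):=\int_0^1\frac{(1-\theta)\,d\theta}{[x+\theta(y-x)]^2},
\end{equation}
and $w$ is continuous. By Lemma \ref{weights}, $\psi(\rho)$ has a
$\lambda$-sum $A$. As $\rho=\delta(\log f)+\psi(\rho)$ and $f(a)=1$, the
function $g:=\log f+A$ is the $\lambda$-sum of $\rho$.

By Lemma \ref{weights} with the weight $x^{-2}$, the interval function
$\rho^2$ has a $\lambda$-sum. By (\ref{jumps}) and the last assertion of
Proposition \ref{duality}, this is also the $\lambda$-sum of $(\delta g)^2$.
Hence $g\in Q_\lambda[a,b]$. Finally, (\ref{jumps}) shows that
$1+\Delta^-g$ and $1+\Delta^+g$ are at least $\inf f/\sup f$, and that $g$
is right-continuous wherever $f$ is. Thus $g\in E_\lambda[a,b]$.
\end{proof}

\section{Concluding remarks}

\paragraph*{Extended intervals.}
We have used the definitions in the form in which they accompany the theorem
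in \cite[Chapter 1]{N}. In \cite[Chapter 3]{N} they are also phrased for
intervals whose endpoints may be symbols $t-$ or $t+$. The same proof covers
that form. Moving an endpoint from $t$ to $t-$ or $t+$ adds or removes, in
the limit, the single term $R(t-,t)$ or $R(t,t+)$, or the corresponding
nonzero factor. The jump conditions in Definition \ref{lsum} and in
(\ref{prodint}) account for exactly this change.

\paragraph*{A converse.}
The same lemmas show that right-continuity outside $\cup\lambda$ is not
needed for the representation, whereas the quadratic $\lambda$-variation is
necessary. The equivalence of $(a)$ and $(b)$ below is an analogue of
\cite[Chapter 1, Proposition 4]{N}, where the integrand is $f$ instead
of $1/f$.

\begin{cor}
For a regulated evolution $U$ with $U_a\gg0$, the following are
equivalent{\rm:} $(a)$ $U_a\in Q_\lambda[a,b]${\rm;}
$(b)$ $U$ has a $\lambda$-generator{\rm;}
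$(c)$ some regulated function $g$ satisfies {\rm(\ref{rep})}.
\end{cor}

\begin{proof}
Let $f:=U_a$. We first show that each condition implies (\ref{oneside}).
Let $z\notin\cup\lambda$, and let $[u,v]$ be the $m$-cell of $[a,b]$
containing $z$. Cutting this cell at $z$ decreases $S_m((\delta f)^2;a,b)$
by $2\,\delta f(u,z)\,\delta f(z,v)$ and $S_m(\rho;a,b)$ by
$\rho(u,z)\rho(z,v)$. In case $(c)$, for large $m$ it multiplies the nonzero
number $P_m(g;a,b)$ by
\[
1+\frac{\delta g(u,z)\,\delta g(z,v)}{1+\delta g(u,v)}.
\]
Under $(a)$, $(b)$ or $(c)$, the respective limit is additive, or
multiplicative and nonzero, so the cut does not change it. In every case
this gives $\Delta^-f(z)\Delta^+f(z)=0$, where in case $(c)$ we use
(\ref{jumps}).

Given (\ref{oneside}), the proof of Theorem \ref{main} shows that $(a)$
implies $(c)$.

Assume $(c)$. Identity (\ref{id2}), which rests only on Lemma \ref{small},
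shows that $A=g-\log f$ is nondecreasing and that $S_m(\psi(\delta g);s,t)$
is bounded. We have $\psi(x)\ge cx^2$ on $I$ for some $c>0$, and
$|\delta f|\le(\sup f)(|\delta g|+\delta A)$. Hence $S_m((\delta f)^2;s,t)$
is bounded, and Proposition \ref{duality} yields $(b)$.

Assume $(b)$. Then $\psi(\rho)=\rho-\delta(\log f)$ has a $\lambda$-sum.
The function $w$ in (\ref{taylor}) is positive, so Lemma \ref{weights} with
$\Phi(x,y)=\psi(y/x-1)$ and the weight $1/w$ yields $(a)$.
\end{proof}

\end{document}
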